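\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\mathrm e}
\newcommand{\B}{\mathcal B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of rigidity for a Liouville-type equation\\ on closed 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ma, Wu and Zhou that classifies the solutions of
\[\Delta^2u-\lambda_1\kappa\Delta u+\lambda_2\kappa^2(1-\e^{4u})=0\]
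on a closed 4-manifold with \(\Ric\geqslant3\kappa g\), \(\kappa>0\). The intermediate value theorem reduces the second-order estimate to a computation at one maximum point, and one completed square treats all parameters at once. The proof covers a larger range of \((\lambda_1,\lambda_2)\), and so confirms part of their conjecture.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, \((M^4,g)\) is a smooth, connected, closed Riemannian manifold with \(\Ric\geqslant3\kappa g\) for a constant \(\kappa>0\), and \(\Delta=\dv\nabla\). We write \(\mathbb S^4(r)\) for the round sphere of radius \(r\) centered at the origin of \(\mathbb R^5\). Our subject is the equation
\begin{equation}\label{eq:main}
\Delta^2u-\lambda_1\kappa\Delta u+\lambda_2\kappa^2(1-\e^{4u})=0\quad\text{on }(M^4,g).
\end{equation}

\begin{definition}\label{def:L}
Let \(\lambda_*=\frac2{129}(\sqrt{18673}-64)=1.1263\ldots\) be the positive root of the polynomial \(129s^2+256s-452\). Set
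\[k=\frac{4+\lambda_*}{2+\lambda_*}=1.6397\ldots,\qquad L(s)=\min\{4+s,\ k(2+s)\}.\]
\end{definition}

\begin{remark}
The two lines defining \(L\) cross at \(s=\lambda_*\). The quadratic equation for \(\lambda_*\) can be rewritten as
\begin{equation}\label{eq:k}
74+43\lambda_*=\tfrac{224}3k.
\end{equation}
\end{remark}

\begin{theorem}\label{thm:main}
Let \(-2<\lambda_1\leqslant2\) and \(0<\lambda_2\leqslant L(\lambda_1)\). If \eqref{eq:main} has a solution \(u\in C^4(M)\) with \(u\not\equiv0\), then \(\lambda_1=2\), \(\lambda_2=6\), the manifold is isometric to \(\mathbb S^4(1/\sqrt\kappa)\), and
\begin{equation}\label{eq:bubble}
u(x)=-\log\big(\cosh t+\ip ax\sinh t\big)\quad\text{for some }a\in\mathbb S^4(\sqrt\kappa),\ t>0.
\end{equation}
\end{theorem}

The main theorem of Ma--Wu--Zhou \cite{MWZ} is the same statement with a function \(L_1\) in place of \(L\). Their function equals \(4+s\) on \([\lambda_*,2]\). On \((-2,\lambda_*)\) it is given by Cardano's formula for a certain cubic, recalled in \eqref{eq:L1}. The next proposition shows that Theorem \ref{thm:main} contains their theorem in full.

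\begin{proposition}\label{prop:range}
We have \(L_1=L\) on \([\lambda_*,2]\) and \(L_1<L\) on \((-2,\lambda_*)\).
\end{proposition}

For example, \(L_1(0)=3.04\ldots\) and \(L(0)=3.27\ldots\). It is conjectured in \cite{MWZ} that the classification holds whenever \(-4<\lambda_1\leqslant2\) and \(0<\lambda_2\leqslant4+\lambda_1\). Theorem \ref{thm:main} settles the part \(L_1(\lambda_1)<\lambda_2\leqslant L(\lambda_1)\) with \(-2<\lambda_1<\lambda_*\). We do not prove the rest.

For second-order equations, rigidity by integral identities begins with Obata \cite{Oba71}, who treated constant scalar curvature in the conformal class of an Einstein metric. Gidas--Spruck \cite{GS81} and Bidaut-V\'eron--V\'eron \cite{BVV91} developed the method for semilinear equations under a lower Ricci bound.

At fourth order, the model case is \(\Ric=3\kappa g\) and \((\lambda_1,\lambda_2)=(2,6)\), where \eqref{eq:main} says that \(\e^{2u}g\) has constant Q-curvature. Lin \cite{Lin98} solved this problem on the sphere by moving planes. V\'etois \cite{Vet24} solved it on Einstein manifolds by combining an integral identity, found on \(\mathbb S^4\) by Gursky \cite{Gur97}, with the continuity argument of Gursky--Malchiodi \cite{GM15} for the sign of the scalar curvature. Case \cite{Cas24} and Li--Wei \cite{LW25} simplified the derivation of the identity and extended the result. Recently W.~Wu \cite{Wu26} gave a shorter argument for constant Q-curvature in an Einstein conformal class, which uses the minimum of the scalar curvature as a reference value. In terms of \eqref{eq:main}, all these results concern Einstein metrics and \(\lambda_1=2\). Both restrictions were removed in \cite{MWZ}.

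Like \cite{Vet24} and \cite{MWZ}, we combine a pointwise estimate with a weighted integral identity. The proof in \cite{MWZ} is simplified in three places.
\begin{itemize}
\item The estimate, Proposition \ref{prop:est}, is the strict form of the one in \cite{MWZ}. There it comes from a \(3\times3\) quadratic form, the continuity method and the strong maximum principle. We let the coefficient \(\alpha\) in \(\Delta u+\alpha|\nabla u|^2\) depend on the solution, and choose it so that the gradient terms cancel at a maximum point. This is a variant of the deformation \(u\mapsto tu\) in \cite{GM15,Vet24}, and it needs only the second derivative test.
\item The identity, Proposition \ref{prop:id}, comes from the same form of Bochner's formula as the estimate. We adapt to a lower Ricci bound the scheme of \cite{Cas24,LW25}, which pairs the formula for the Q-curvature with Obata's identity weighted by the scalar curvature. This replaces the invariant tensor calculus of \cite{MWZ} and its combination of seven identities.
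\item Our identity contains a free constant \(\nu\) inside a square. For \(\nu=0\) it is the integrated form of the identity in \cite[Section 3]{MWZ} with \(c=\frac53\). A piecewise linear choice of \(\nu\) replaces the two cases and the cubic discriminant in \cite{MWZ}, and it is what enlarges the range.
\end{itemize}
Apart from Bochner's formula and elliptic regularity, we use only the following theorem of Obata \cite{Oba62}: \emph{a closed connected Riemannian manifold of dimension at least two that carries a nonconstant function \(\phi\) with \(\nabla^2\phi=-\phi g\) is isometric to the unit sphere.}

Replacing \(g\) by \(\kappa g\), we assume from now on that \(\kappa=1\). By elliptic regularity, \(C^4\) solutions of \eqref{eq:main} are smooth. The only constant solution is \(0\).

Section \ref{sec:est} contains the estimate, and Section \ref{sec:proof} contains the identity and the proof of Theorem \ref{thm:main}. Section \ref{sec:range} serves only to compare \(L\) with \(L_1\).

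\section{A pointwise bound for the Laplacian}\label{sec:est}

For a smooth function \(u\), put \(p=|\nabla u|^2\), \(W=\Delta u+p\) and
\[E=\nabla^2u-du\otimes du-\tfrac14(\Delta u-p)g,\qquad \B=|E|^2+\Ric(\nabla u,\nabla u)-3p.\]
The tensor \(E\) is trace-free, and \(\B\geqslant|E|^2\).

\begin{lemma}\label{lem:bochner}
Every smooth function \(u\) satisfies
\begin{equation}\label{eq:bochner}
\Delta p=2\B+2\ip{\nabla W}{\nabla u}+\tfrac12W^2+(6-2W)p.
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square gives
\[|E|^2=|\nabla^2u|^2-\ip{\nabla p}{\nabla u}+p^2-\tfrac14(W-2p)^2.\]
Use this to eliminate \(|\nabla^2u|^2\) from Bochner's formula
\[\tfrac12\Delta p=|\nabla^2u|^2+\ip{\nabla\Delta u}{\nabla u}+\Ric(\nabla u,\nabla u).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:est}
Let \(-2<\lambda_1<6\) and \(0<\lambda_2\leqslant\frac34(2+\lambda_1)\gamma\). Then every nonconstant solution of \eqref{eq:main} satisfies
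\[\Delta u+\frac{6-\lambda_1}{2\gamma}|\nabla u|^2<\gamma.\]
\end{proposition}

\begin{proof}
For \(\alpha\geqslant0\), let \(W_\alpha=\Delta u+\alpha p\). The continuous function \(\alpha\mapsto2\alpha\max W_\alpha\) vanishes at \(0\), and it tends to infinity with \(\alpha\) because \(p\not\equiv0\). So we can fix \(\alpha>0\) such that \(m=\max W_\alpha\) satisfies
\[2\alpha m=6-\lambda_1.\]
Apply \eqref{eq:bochner} to the function \(\alpha u\), drop the nonnegative term \(2\B\), and divide by \(\alpha^2\):
\[\Delta p\geqslant2\ip{\nabla W_\alpha}{\nabla u}+\tfrac12W_\alpha^2+(6-2\alpha W_\alpha)p.\]
At a maximum point of \(W_\alpha\) this reads \(\Delta p\geqslant\frac12m^2+\lambda_1p\), while \eqref{eq:main} gives \(\Delta^2u>\lambda_1(m-\alpha p)-\lambda_2\). Hence at that point
\[0\geqslant\Delta W_\alpha=\Delta^2u+\alpha\Delta p>\lambda_1m+\tfrac12\alpha m^2-\lambda_2=\tfrac34(2+\lambda_1)m-\lambda_2.\]
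It follows that \(0<m<\gamma\), and therefore \(\alpha>(6-\lambda_1)/(2\gamma)\). The claim now follows from \(W_\alpha\leqslant m\).
\end{proof}

\section{The integral identity: Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let \(u\) solve \eqref{eq:main}. Set \(\delta=2-\lambda_1\), \(\varepsilon=4+\lambda_1-\lambda_2\) and
\[S=2-W,\qquad T=\Delta u+3p,\qquad X=E(\nabla u),\qquad Z=\nabla S-2S\nabla u.\]
The definition of \(E\) gives
\begin{equation}\label{eq:X}
4X=2\nabla p-T\nabla u.
\end{equation}
When \(\Ric=3g\), the metric \(\e^{2u}g\) has scalar curvature \(6\e^{-2u}S\) and trace-free Ricci tensor \(-2E\). In that case \eqref{eq:b} below is Obata's identity, and \eqref{eq:c} expresses the Q-curvature of \(\e^{2u}g\).

\begin{lemma}\label{lem:three}
With \(\Phi=\frac32S^2-\delta S+\delta-\varepsilon-\lambda_2\e^{4u}\), we have
\begin{align}
\nabla T-T\nabla u&=4X-Z-2S\nabla u,\label{eq:a}\\
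\dv X+\ip X{\nabla u}&=\B-\tfrac34\ip Z{\nabla u},\label{eq:b}\\
\dv Z+2\B+\delta p&=\Phi.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Note that \(T=W+2p\) and \(\nabla W=-Z-2S\nabla u\). Together with \eqref{eq:X}, these give \eqref{eq:a}. By \eqref{eq:X} and \eqref{eq:bochner},
\begin{align*}
4\dv X+4\ip X{\nabla u}&=2\Delta p-\ip{\nabla W}{\nabla u}-(W+2p)W\\
&=4\B+3\ip{\nabla W}{\nabla u}+6Sp,
\end{align*}
which is \eqref{eq:b}. Using \eqref{eq:bochner} once more,
\begin{align*}
\dv Z&=-\Delta^2u-\Delta p+2\ip{\nabla W}{\nabla u}-2(2-W)(W-p)\\
&=-\Delta^2u-2\B+\tfrac32W^2-4W-2p\\
&=\tfrac32S^2-2\B-(\Delta^2u-2\Delta u+6).
\end{align*}
By \eqref{eq:main}, the last bracket equals \(\lambda_2\e^{4u}+\delta+\varepsilon-\delta\Delta u\). Inserting \(\Delta u=2-S-p\) gives \eqref{eq:c}.
\end{proof}

We write \(f_1\sim f_2\) when \(\int_M\e^{-u}(f_1-f_2)=0\). By the divergence theorem, every smooth vector field \(V\) satisfies
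\begin{equation}\label{eq:ibp}
\dv V\sim\ip V{\nabla u}.
\end{equation}

\begin{proposition}\label{prop:id}
Let \(\nu\) be a real constant, and put \(K=\frac23(16+2\lambda_1+6\nu-7\Delta u-p)\). Then
\begin{equation}\label{eq:id}
\begin{split}
0\sim{}&\big|Z+\tfrac43X-\tfrac32\nu\nabla u\big|^2+K\B-\tfrac{16}9|X|^2\\
&+4(\delta-\nu)\ip X{\nabla u}+\tfrac43\delta p^2+\big(4\varepsilon-\tfrac94\nu^2\big)p.
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We first multiply \eqref{eq:c} by \(T\). Take \(V=TZ\), \(V=\Phi\nabla u\) and \(V=p\nabla u\) in \eqref{eq:ibp}. Using \eqref{eq:a}, the relation \(\nabla S=Z+2S\nabla u\), and \eqref{eq:X} respectively, we get
\begin{align*}
T\dv Z&\sim-\ip Z{\nabla T-T\nabla u}=|Z|^2-4\ip XZ+2S\ip Z{\nabla u},\\
T\Phi&\sim4\Phi p-\ip{\nabla\Phi}{\nabla u}=-(3S-\delta)\ip Z{\nabla u}+(2\delta W-4\varepsilon)p,\\
p(T-2W)&=p(p-\Delta u)\sim\tfrac43\big(p^2+\ip X{\nabla u}\big).
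\end{align*}
The exponential in \(\Phi\) has cancelled in the second line. Thus \eqref{eq:c} yields
\begin{equation}\label{eq:tested}
0\sim|Z|^2-4\ip XZ+(5S-\delta)\ip Z{\nabla u}+2T\B+\tfrac43\delta\big(p^2+\ip X{\nabla u}\big)+4\varepsilon p.
\end{equation}

Next we multiply \eqref{eq:b} by \(f=5S-\delta+3\nu\). Since \(\nabla f-2f\nabla u=5Z+2(\delta-3\nu)\nabla u\), taking \(V=fX\) in \eqref{eq:ibp} gives
\[f\ip Z{\nabla u}\sim\tfrac43f\B+\tfrac{20}3\ip XZ+\tfrac83(\delta-3\nu)\ip X{\nabla u}.\]
Substitute this into \eqref{eq:tested} and note that \(\frac43f+2T=K\). The result is
\[0\sim|Z|^2+\tfrac83\ip XZ-3\nu\ip Z{\nabla u}+K\B+(4\delta-8\nu)\ip X{\nabla u}+\tfrac43\delta p^2+4\varepsilon p.\]
Completing the square in \(Z\) gives \eqref{eq:id}.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thm:main}]
Let \(u\) be a nonconstant solution. We use \eqref{eq:id} with
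\[\nu=\tfrac{43}{75}\tau,\qquad\tau=\max\{\lambda_*-\lambda_1,0\}.\]
The hypothesis \(\lambda_2\leqslant L(\lambda_1)\) says that \(\varepsilon\geqslant0\) and \(\varepsilon\geqslant(k-1)(\lambda_*-\lambda_1)\), so \(\varepsilon\geqslant\frac35\tau\). Since \(\tau<\frac{16}5\), we obtain
\begin{equation}\label{eq:nu}
0\leqslant\nu\leqslant\delta,\qquad\tfrac94\nu^2\leqslant\tfrac34\tau^2\leqslant\tfrac{12}5\tau\leqslant4\varepsilon.
\end{equation}

The four eigenvalues of \(E\) sum to zero, so by the Cauchy--Schwarz inequality each of them has square at most \(\frac34|E|^2\). Hence \(|X|^2\leqslant\frac34p\B\), and
\[\tfrac{16}9|X|^2\leqslant\tfrac43p\B,\qquad4|\ip X{\nabla u}|\leqslant2p\sqrt{3\B}\leqslant\tfrac94\B+\tfrac43p^2.\]
By these bounds and \eqref{eq:nu}, the right side of \eqref{eq:id} is at least \(\Theta\B\), where
\[\Theta=K-\tfrac43p-\tfrac94(\delta-\nu)=\tfrac1{12}\Big[74+43\lambda_1+75\nu-56\big(\Delta u+\tfrac37p\big)\Big].\]
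Proposition \ref{prop:est} applies with \(\gamma=\frac43k\). As \((6-\lambda_1)/(2\gamma)\geqslant2/\gamma>\frac37\), it gives, together with \eqref{eq:k},
\[56\big(\Delta u+\tfrac37p\big)<56\gamma=74+43\lambda_*\leqslant74+43\lambda_1+75\nu.\]
So \(\Theta>0\) everywhere, and \eqref{eq:id} forces \(\B\equiv0\). In particular \(E=0\) and \(X=0\). What remains of \eqref{eq:id} is
\[0\sim\big|Z-\tfrac32\nu\nabla u\big|^2+\tfrac43\delta p^2+\big(4\varepsilon-\tfrac94\nu^2\big)p,\]
a sum of nonnegative terms. Since \(p\not\equiv0\), we find \(\delta=0\), hence \(\nu=0\), and then \(\varepsilon=0\) and \(Z=0\). Thus \(\lambda_1=2\) and \(\lambda_2=6\).

Finally, let \(v=\e^{-u}\). The equation \(E=0\) means that \(\nabla^2v=\frac14(\Delta v)g\). Moreover \(\Delta v+4v=v(T+2S)\), and by \eqref{eq:a} the gradient of this function is \(v(4X+Z)=0\). So \(\Delta v+4v=4c\) for a constant \(c\), and
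\[\nabla^2(v-c)=-(v-c)g.\]
By Obata's theorem, \(M\) is the unit sphere. The first eigenfunction \(v-c\) is then linear, so \(v=c+\ip\xi x\) with \(\xi\in\mathbb R^5\), and \(c>|\xi|>0\) because \(v\) is positive and nonconstant. At the maximum point of \(v\) we have \(v=c+|\xi|\) and \(S=2(c-|\xi|)/v\). On the other hand, \eqref{eq:c} has become \(S^2=4v^{-4}\). Therefore \(c^2-|\xi|^2=1\). Writing \(c=\cosh t\) and \(\xi=a\sinh t\) with \(t>0\), and undoing the scaling of \(g\), we arrive at \eqref{eq:bubble}.
\end{proof}

\section{The two parameter ranges: Proof of Proposition \ref{prop:range}}\label{sec:range}

We first recall the function \(L_1\) on \((-2,\lambda_*)\). Put
\begin{align*}
q_0&=3(4+s)(40-4s-s^2),& q_1&=1552+432s-70s^2-9s^3,\\
q_2&=996+332s-67s^2,& q_3&=14-s,\\
A&=q_2^3-126q_1q_2q_3+21168q_0q_3^2,& H&=q_2^2-84q_1q_3.
\end{align*}
Then, with real cube roots,
\begin{equation}\label{eq:L1}
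L_1(s)=\frac{2+s}{56q_3}\Big[q_2+\sqrt[3]{A+\sqrt{A^2-H^3}}+\sqrt[3]{A-\sqrt{A^2-H^3}}\Big].
\end{equation}
In \cite{MWZ} this formula is written with the expanded polynomials \(A_1=A\) and \(A_2=(A^2-H^3)/(3\cdot42^2q_3^2)\).

\begin{proof}[\normalfont\bfseries Proof of Proposition \ref{prop:range}]
On \([\lambda_*,2]\) both functions equal \(4+s\). Let \(-2<s<\lambda_*\), so that \(L(s)=k(2+s)\). We have
\[H=-833136+(283680s+95368s^2)+(-39784s^3+3733s^4)<0.\]
Indeed, for \(s\leqslant0\) the two brackets are at most \(0\) and \(378000\), and for \(0\leqslant s\leqslant1.13\) they are at most \(443000\) and \(0\). Consider the cubic of \cite[Section 3]{MWZ},
\[Q(y,s)=112q_3y^3-2q_2y^2+q_1y-q_0.\]
The substitution \(y=(q_2+z)/(168q_3)\) turns \(42336q_3^2Q\) into \(z^3-3Hz-2A\). So \(Q\) is strictly increasing in \(y\), and by Cardano's formula its zero is \(y=L_1(s)/(3(2+s))\). It therefore suffices to show that \(Q(k/3,s)>0\).

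Direct expansion gives
\[Q\Big(\frac{4+s}{3(2+s)},s\Big)=\frac{2(4+s)^2(2-s)(452-256s-129s^2)}{27(2+s)^3},\]
whence \(Q(k/3,\lambda_*)=0\). Also
\[\partial_sQ=(9-27y)s^2+(268y^2-140y+48)s-(112y^3+664y^2-432y+72).\]
At \(y=k/3=0.54657\ldots\), the three brackets equal \(-5.75\ldots\), \(51.54\ldots\) and \(52.53\ldots\). Hence \(\partial_sQ(k/3,s)\) is negative for \(s\leqslant0\), and for \(0\leqslant s\leqslant1.13\) it is less than \(-5.7s^2+52s-52<0\). Thus \(Q(k/3,s)>Q(k/3,\lambda_*)=0\) for \(s<\lambda_*\).
\end{proof}

\end{document}
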